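\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\lang}{\mathcal L}
\newcommand{\Aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\id}{\mathrm{id}}

\title{Undecidable word problem in subshift automorphism groups, without commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Guillon, Jeandel, Kari and Vanier reduced the colanguage of a subshift to the
word problem in a group of automorphisms of a product subshift. They deduced
that such word problems reach every Turing degree, and every computably
enumerable degree for two-dimensional subshifts of finite type. We give a
simpler proof, by repeated cubing. All the group theory it needs is one product
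of two permutations of four letters.
\end{abstract}

A subshift is a space of colorings of a group, specified by patterns that must
not appear. It is of finite type (an SFT) when finitely many patterns suffice.
Its automorphisms are the reversible cellular automata acting on it, and the word
problem asks whether a given composition of them is the identity.

Guillon, Jeandel, Kari and Vanier~\cite{GJKV} showed that this question can be as
hard as deciding which patterns occur in an arbitrary subshift $X$. They add to
$X$ a second layer, with at least five letters that can be freely permuted. They
then turn each pattern into a product of fixed generators that permutes these
letters exactly where the pattern occurs. This settled a problem of
Hochman~\cite{Hochman} on the automorphism groups of two-dimensional SFTs.

The difficulty is that each generator reads a single cell, so that a conjunction
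has to be computed. The proofs we know do this with commutators, as in
Barrington's theorem~\cite{Barrington}. In~\cite{GJKV}, following~\cite{BKS}, a
lemma writes a controlled $3$-cycle as the commutator of two involutions, made of
four other controlled $3$-cycles, and an induction runs over all $3$-cycles at
once. Salo streamlined the method, using iterated commutators and the lower
central series~\cite[Section~3.1]{SaloUniversal}, \cite{SaloWord}. The underlying
fact, that conjunctions can be computed in any finite non-nilpotent group, goes
back to the theory of branching programs~\cite{Width3,BST}.

Here we apply one fixed involution everywhere, and then \emph{erase} it wherever
the pattern fails. Each erasure consists in multiplying by one $3$-cycle, always
the same, and taking the cube. No decomposition lemma and no commutator calculus
is needed: the verification comes down to the equality
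$(1\,2)(3\,4)\cdot(1\,2\,3)=(2\,4\,3)$. We obtain the main theorem of~\cite{GJKV}
(Theorem~3 there, Theorem~\ref{t:main} here), for the same generators and the same
reducibility, with four letters instead of five; three would not be enough.
We also construct directly the SFTs needed for the application, so that the
whole argument is elementary. Numbering and comments about~\cite{GJKV} refer to
its arXiv version.

\section{Preliminaries}

\subsection{Computability}
Let $P$ and $Q$ be decision problems. We say that $P$ is
\emph{many-one-reducible} to $Q$ if some computable map $\phi$ satisfies
$p\in P\Leftrightarrow\phi(p)\in Q$, and \emph{one-one-reducible} if $\phi$ can be
taken injective. It is \emph{conjunctively reducible} to $Q$ if from $p$ one can
compute a finite set $F$ such that $p\in P\Leftrightarrow F\subset Q$. This is a
special case of positive reducibility. Each of these notions implies Turing
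reducibility; see~\cite{Rogers}.

\subsection{Groups}
Throughout, $\M$ is a group with a computable, possibly infinite, family $\G$ of
generators. Every element is represented by a word over $\G$, and we assume that a
word for its inverse can be computed; this is automatic when $\G$ is finite. The
empty word is $\lambda$. The \emph{word problem} of a group with given generators
is the set of words that represent the identity. Maps, and in particular
permutations, are composed from right to left.

\subsection{Subshifts}
Let $\A$ be a finite alphabet. A \emph{subshift} is a closed set $X\subset\A^\M$
that is invariant under the shifts $x\mapsto(x_{hi})_{i\in\M}$, $h\in\M$.
A \emph{pattern} is a map $u\in\A^W$, whose \emph{support} $W$ is a finite set of
words over $\G$. It \emph{occurs} in $x$ at the cell $i\in\M$ if $x_{ig}=u_g$ for
all $g\in W$. The \emph{language} $\lang(X)$ is the set of patterns that occur in
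some $x\in X$, and the \emph{colanguage} is its complement.

\subsection{Homomorphisms}
The group $\Aut X$ consists of the homeomorphisms of $X$ that commute with the
shifts. By the Curtis--Hedlund--Lyndon theorem~\cite{Hedlund,CC}, each
$\Phi\in\Aut X$ is given by a \emph{block map} $\phi:\A^W\to\A$, with $W$ finite,
through $\Phi(x)_i=\phi((x_{ig})_{g\in W})$.

The word problem in $\Aut X$ asks whether a block map, promised to define an
automorphism, defines the identity. Block maps can be composed effectively, so the
word problem in any finitely generated subgroup reduces to this one.

\section{Word problem is no harder than the language}
The upper bound is standard (compare~\cite[Theorem~2]{GJKV}). It only serves to
identify degrees exactly.

\begin{theorem}\label{t:upper}
The word problem in $\Aut X$ is conjunctively reducible to the colanguage of $X$.
\end{theorem}
\begin{proof}
Given $\phi:\A^W\to\A$, we may enlarge $W$ so that $\lambda\in W$. Then $\phi$
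defines the identity of $X$ if and only if all patterns $u\in\A^W$ with
$\phi(u)\ne u_\lambda$ are in the colanguage.
\qed\end{proof}

\section{Hard word problems by repeated cubing}
Let $X\subset\A^\M$ and $Y\subset\B^\M$ be subshifts. We first recall the
generators used in~\cite{GJKV}.

For a permutation $\alpha$ of $\B$, the subshift $Y$ is
\emph{$\alpha$-permutable} if applying $\alpha$ in one cell never leads out of
$Y$. As $Y$ is closed, $\alpha$ can then be applied in any set of cells. For
$a\in\A$, the \emph{controlled map} $C_{a,\alpha}$ sends $(x,y)$ to the pair
obtained by applying $\alpha$ to $y_i$ at every cell $i$ with $x_i=a$. It has
finite order, and is an automorphism of $X\times Y$ when $Y$ is
$\alpha$-permutable. The \emph{partial shifts} are
\[
\sigma_1^g(x,y)=((x_{ig})_{i\in\M},y),\qquad
\sigma_2^g(x,y)=(x,(y_{ig})_{i\in\M}).
\]
They commute with the shifts, and $\sigma_k^{gh}=\sigma_k^g\sigma_k^h$.

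\begin{remark}\label{r:conj}~
\begin{enumerate}
\item Unfolding the definitions, the map
\[
C^g_{a,\alpha}:=\sigma_1^{g^{-1}}C_{a,\alpha}\,\sigma_1^g
=\sigma_2^gC_{a,\alpha}\,\sigma_2^{g^{-1}}
\]
keeps $x$, and applies $\alpha$ to $y_i$ exactly when $x_{ig}=a$.
\item The theorem of~\cite{GJKV} uses $\sigma_1$, and thus presupposes that the
maps $\sigma_1^g$ preserve $X\times Y$. This always holds if $\M$ is abelian, but
not in general. We also allow $\sigma_2$, in order to cover every $X$ over every
group.
\end{enumerate}
\end{remark}

\begin{example}\label{e:Y}
The full shift $\B^\M$ is $\alpha$-permutable for every $\alpha$. The
\emph{sunny-side-up} subshift, in which at most one cell differs from a fixed
letter $\bot$, is countable, and $\alpha$-permutable whenever
$\alpha(\bot)=\bot$. In both cases the maps $\sigma_2^g$ preserve $X\times Y$.
\end{example}

Now fix $\B'\subset\B$ such that $Y$ is $\alpha$-permutable for every $3$-cycle
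$\alpha$ of $\B'$. Some letter of $\B'$ is assumed to occur in $Y$, since
otherwise all the controlled maps are trivial. Fix also $k\in\{1,2\}$ such that
the maps $\sigma_k^g$ preserve $X\times Y$. Let $\Gamma\le\Aut{X\times Y}$ be
generated by the $\sigma_k^g$, for $g\in\G$, and the $C_{a,\alpha}$, for $a\in\A$
and $\alpha$ a $3$-cycle of $\B'$.

\begin{theorem}\label{t:main}
If $|\B'|\ge4$, then the colanguage of $X$ is one-one-reducible to the word
problem in $\Gamma$.
\end{theorem}
\begin{proof}
Call $1,2,3,4$ four letters of $\B'$, one of which occurs in $Y$. Let
$\rho=(1\,2)(3\,4)$ and $\beta=(1\,2\,3)$. Then $\rho\beta=(2\,4\,3)$ is a
$3$-cycle too, so that
\begin{equation}\label{e:cubes}
(\rho\cdot\id)^3=\rho,\qquad\text{whereas}\qquad
(\rho\cdot\beta)^3=(\id\cdot\beta)^3=(\id\cdot\id)^3=\id.
\end{equation}
Given a pattern $u\in\A^W$, list all the pairs $(g_1,a_1),\dots,(g_m,a_m)$ in
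$W\times\A$ with $a_j\ne u_{g_j}$. Thus $u$ occurs in $x$ at $i$ if and only if
$x_{ig_j}\ne a_j$ for all $j$. Using Remark~\ref{r:conj}, compute the words
\[
w_0=\prod_{a\in\A}C_{a,\rho\beta}\,C_{a,\beta^{-1}},\qquad
w_j=\bigl(w_{j-1}\,C^{g_j}_{a_j,\beta}\bigr)^3\quad(1\le j\le m).
\]
These words keep $x$, and act on $y_i$ by a permutation that depends only on $x$
and $i$. For $w_0$ it is $\rho$. By~\eqref{e:cubes}, it remains $\rho$ as long as
$x_{ig_j}\ne a_j$, becomes $\id$ at the first $j$ with $x_{ig_j}=a_j$, and then
stays $\id$. So $w_m$ applies $\rho$ exactly at the cells where $u$ occurs. Since
$\rho$ moves a letter that occurs in $Y$, the word $w_m$ is trivial if and only if
$u\notin\lang(X)$.

To make the reduction injective, enumerate the patterns, and pad each output with
copies of a trivial word $(C_{a,\beta})^3$ until it is longer than the previous
ones.
\qed\end{proof}

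To reach a prescribed degree, we need a subshift whose language has that degree.
For a set $S$ of positive integers, let $X_S\subset\{0,1\}^\Z$ consist of the
configurations with at most two $1$s, whose distance, if there are two, is not in
$S$. Clearly $\lang(X_S)$ is Turing-equivalent to $S$.

The corresponding fact for SFTs is known: \cite{GJKV} quotes it from
constructions of Myers and Simpson, and it is Theorem~4.2 in~\cite{CHP}. Here is a
direct proof, by the classical method of space-time diagrams.

\begin{lemma}\label{l:sft}
Every computably enumerable Turing degree contains the language of an SFT over
$\Z^2$.
\end{lemma}
\begin{proof}
Take in this degree a computably enumerable set $S$ of positive even integers.
Simulating a Turing machine that halts exactly on $S$, we get a cellular automaton
$f:Q^3\to Q$, with a halting state $h$ and three \emph{input letters} $\ell,1,r$
that $f$ never outputs, such that $h$ appears in the orbit of
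$c_n=\cdots\ell\ell\,1^n\,rr\cdots$ if and only if $n\in S$. (The first step copies
the input to a work alphabet and creates the head on the leftmost $1$.) Define $X$
on the alphabet $Q\setminus\{h\}$, with an extra \emph{blank} letter, by two rules.
\begin{enumerate}
\item[(a)] If three consecutive cells of a row are not blank, then the cell above
the middle one carries their image under $f$.
\item[(b)] If one of two consecutive cells of a row carries an input letter, then
they read $\ell\ell$, $\ell1$, $11$, $1r$ or $rr$.
\end{enumerate}
If $n\notin S$, the orbit of $c_n$ drawn above a blank half-plane is in $X$.
Conversely, the horizontal word $\ell1^nr$ forces $c_n$ on its row, and its orbit
above. Hence $\ell1^nr\in\lang(X)$ if and only if $n\notin S$. A word of input
letters that obeys~(b) and contains no factor $\ell1^nr$ occurs in $c_n$ for all
large odd $n$, so is in $\lang(X)$. Thus $\lang(X)$ computes $S$, and $S$ decides
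which words of input letters are in $\lang(X)$.

It remains to decide an arbitrary pattern $u$ from $S$. By translating it and
trying all extensions, we may assume that its support is a triangle
$\{(i,j)\mid j\ge0,\ |i|+j\le m\}$, and that it breaks no rule. If $u$ has no input
letter, surrounding it with blanks gives a point of $X$. Otherwise, let $v$ be its
lowest row with an input letter. By~(b), $v$ consists of input letters, and by~(a),
it determines the higher rows of $u$. Given a point of $X$ containing $v$, replace
the half-plane below $v$ with the lower rows of $u$, surrounded by blanks. The
result is in $X$ and contains $u$. So $u\in\lang(X)$ if and only if
$v\in\lang(X)$.
\qed\end{proof}

\begin{corollary}\label{c:main}
Let $\M$ be finitely generated, so that $\Gamma$ is too.
\begin{enumerate}
\item\label{i:one} In Theorem~\ref{t:main} with $k=1$, the word problem in
$\Gamma$ is conjunctively equivalent, hence Turing-equivalent, to the colanguage
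of $X$.
\item\label{i:ext} Every nonempty subshift $X$ has a full extension, and also a
countable-to-one extension, of the form $X\times Y$, such that the colanguage of
$X$ is one-one-reducible to the word problem in a finitely generated subgroup of
$\Aut{X\times Y}$. The word problems in this subgroup and in the whole group are
Turing-equivalent to the join of $\lang(X)$ and the word problem of $\M$.
\item\label{i:all} Every Turing degree contains the word problems in $\Aut Z$ and
in one of its finitely generated subgroups, for some subshift $Z$ over $\Z$.
\item\label{i:ce} For a computably enumerable degree, the same holds with an SFT
$Z$ over $\Z^2$. In particular, these word problems can be undecidable for an SFT.
\end{enumerate}
\end{corollary}
\begin{proof}~
\begin{enumerate}
\item From a word, compute a block map that reads the first layer on a finite set
$W\ni\lambda$, and the second layer only in the current cell. It is the identity if
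and only if the colanguage of $X$ contains every $u\in\A^W$ for which it changes
some pair $(u_\lambda,b)$, with $b$ in the fixed finite set of letters that occur
in $Y$. The converse reduction is Theorem~\ref{t:main}.
\item Apply Theorem~\ref{t:main} with $k=2$ and either subshift of
Example~\ref{e:Y}, where $\B'$ has four letters, all different from $\bot$. The map
$g\mapsto\sigma_2^g$ embeds $\M$ in $\Gamma$, so the word problem in $\Gamma$
computes the join. Conversely, the word problem of $\M$ computes $\lang(Y)$. So the
join computes $\lang(X\times Y)$, and Theorem~\ref{t:upper} applies.
\item Apply Point~\ref{i:ext} to $X_S$, for $S$ in the given degree.
\item Apply Point~\ref{i:ext} to the SFT of Lemma~\ref{l:sft}. Its product with a
full shift is an SFT.
\qed\end{enumerate}
\end{proof}

\begin{remark}
Theorem~\ref{t:main} fails for three letters. Take $X=X_S$, $\B=\B'=\Z/3\Z$,
$Y=\B^\Z$ and $k=1$. An element of $\Gamma$ shifts $x$ by some $t$, and adds to
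$y_i$ a finite sum $c+\sum_gc_gx_{i+g}$, where $t$ and the coefficients can be
computed from the word. Since $X_S$ contains all configurations with at most one
$1$, this element is trivial if and only if $t$ and all coefficients vanish. So the
word problem is decidable for every $S$.
\end{remark}

\begin{remark}
Corollary~2 of~\cite{GJKV} asserts one-one equivalences where we state conjunctive
or Turing ones. The upper bound invoked there is only a positive reduction, and the
word problem in $\Gamma$ need not even be many-one-reducible to the colanguage.

Indeed, take $X=X_S$ with $1\in S$ and $2\notin S$, so that the colanguage is
many-one-reducible to $S$. For $m\ne n$, the patterns $10^{m-1}1$ and $10^{n-1}1$
never occur at the same cell. The product of the two words that
Theorem~\ref{t:main} associates with them is therefore trivial if and only if
$m,n\in S$. A many-one reduction would give a computable $\phi$ such that
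$\phi(m,n)\in S\Leftrightarrow m,n\in S$ for all $m\ne n$. But we can build $S$ so
as to defeat each $\phi$ in turn. Pick $m\ne n$ whose membership is still
undecided. If $\phi(m,n)$ is already excluded from $S$, put $m$ and $n$ in $S$.
Otherwise put $\phi(m,n)$ in $S$, and exclude one of $m,n$ that differs from it.
\end{remark}

For the whole automorphism group, the word problem of $\M$ cannot be omitted from
Point~\ref{i:ext} of Corollary~\ref{c:main}, as the case where $X$ is a single
point shows. We leave open whether it can always be omitted for some other finitely
generated subgroup, when $\M$ has undecidable word problem and the maps
$\sigma_1^g$ do not preserve $X\times Y$.

\end{document}
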